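\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{cor}[teor]{Corollary}
\newtheorem{lema}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[teor]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[teor]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{On separably injective Banach spaces: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Avil\'es, Cabello S\'anchez, Castillo, Gonz\'alez and Moreno proved that,
consistently, a space $C(K)$ can be $1$-separably injective without being
universally $1$-separably injective. We give an elementary proof, in which
$K$ is the solution set of a triangular system of inequalities. It also
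yields the stronger theorem of Avil\'es and Koszmider that $C(K)$ can be
taken without copies of $\ell_\infty$. The linear version of the argument
shows that the continuum hypothesis is equivalent to the universal separable
injectivity of all $1$-separably injective spaces. We also shorten the proof
that an infinite-dimensional space is universally separably injective exactly
when each of its separable subspaces lies in a copy of $\ell_\infty$.
\end{abstract}

\maketitle

\section{Introduction}

A Banach space $E$ is separably injective if operators $t:Y\to E$ extend to
$X$ whenever $Y$ is a subspace of a separable Banach space $X$. It is
universally separably injective if this holds whenever $Y$ is separable,
with $X$ arbitrary. One speaks of (universal) $1$-separable injectivity when
the extension can be given the norm of $t$.

These classes were studied by Avil\'es, Cabello S\'anchez, Castillo,
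Gonz\'alez and Moreno \cite{accgm}. An argument of Lindenstrauss \cite{lind}
shows that the two isometric notions coincide under the continuum hypothesis.
Our main concern is the answer given in \cite[Theorem 6.7]{accgm} to the
question of what happens without it: \emph{it is consistent that some $C(K)$
is $1$-separably injective and not universally $1$-separably injective.}

We know of two earlier proofs. The original one uses the
Cohen--Parovi\v{c}enko algebra and its structure theory, due to Dow and Hart
\cite{dh}. It also needs the $1$-separable injectivity of $C(K)$ for
$F$-spaces $K$, an $\aleph_2$-Lusin family built from Martin's axiom, and a
positivity lemma. Avil\'es and Koszmider \cite{ak} then obtained an example
without copies of $\ell_\infty$, assuming only an $\omega_2$-chain of subsets
of $\N$ modulo finite sets. They prove push-out and interpolation lemmas for
tightly $\sigma$-filtered Boolean algebras, deduce a symmetry principle for
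Boolean equations, and transfer it to norms by discretization.

In Section 4 we reach the conclusion of Avil\'es and Koszmider, under their
hypothesis, without any of that machinery. The tools are the Hahn--Banach and
Stone--Weierstrass theorems, compactness, and two short combinatorial
arguments that we include. Several ideas are inherited. Solving all countable
extension problems one at a time is the method of \cite{dh,ab}. The use of
$\omega_2$-chains comes from \cite{dh}. Saturated sets, the $\Delta$-system
reduction and alternating sums along the chain appear in \cite{ak}, where the
link between chains and copies of $\ell_\infty$ is credited to Brech and
Koszmider. The simplification has two sources. First, $K$ is written down as a
subset of a cube, so that amalgamation is just the gluing of partial
solutions. Second, the contradiction is found on a single fibre of a
coordinate projection, where oscillations add up. As a by-product we show
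that, if the example need not be a $C(K)$-space, the failure of the continuum
hypothesis is enough. We know of no earlier statement of this fact.

The paper \cite{accgm} also states two characterizations of universal separable
injectivity. The first, by copies of $\ell_\infty$, receives a shorter proof in
Section 3. The second, by the vanishing of
$\operatorname{Ext}(\ell_\infty/S,E)$ for all separable $S$, is false under the
continuum hypothesis, as its authors showed in \cite{corr}, so we do not treat
it.

\section{Background}

All spaces are real. We write $e_n$ for the unit vectors of $\ell_\infty$,
$1_A$ for the characteristic function of $A$, and $\osc(g,F)$ for
$\sup_Fg-\inf_Fg$. The continuum $\cc$ is viewed as an initial ordinal, and
{\sf CH} is the statement $\cc=\aleph_1$.

\subsection{Operators on $\ell_\infty$}
The following lemma is Rosenthal's \cite{ros}. We recall the usual proof
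(cf.\ \cite[I.4.1]{du}).

\begin{lema}\label{roslem}
Let $(\mu_n)$ be a bounded sequence of nonnegative finitely additive measures
on the subsets of $\N$, and let $\e>0$. There is an infinite $M\subset\N$ such
that $\mu_n(M\setminus\{n\})\le\e$ for all $n\in M$.
\end{lema}

\begin{proof}
Suppose not, and let $N$ be an infinite set with $\mu_n(N)\le C$ for all
$n\in N$. Split $N$ into infinite sets $N_1,N_2,\dots$ and pick $n_k\in N_k$
with $\mu_{n_k}(N_k\setminus\{n_k\})>\e$. Then $N'=\{n_1,n_2,\dots\}$ satisfies
$\mu_n(N')\le C-\e$ for all $n\in N'$. Starting from $N=\N$, finitely many such
steps give a negative bound.
\end{proof}

In Section 3 we shall quote two classical theorems, both of which can be found
in \cite[Chapter 5]{alka}. Neither is used for the $C(K)$ example.
\begin{itemize}
\item[(G)] A weakly compact operator on $\ell_\infty$ is not an isomorphism on
any infinite-dimensional subspace. This follows from the Dunford--Pettis
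property (Grothendieck \cite{gro}).
\item[(R)] An operator on $\ell_\infty$ that is not weakly compact is an
isomorphism on some subspace isomorphic to $\ell_\infty$
(Rosenthal \cite{ros}).
\end{itemize}

\subsection{Chains}\label{chains}
An \emph{$\omega_2$-chain} is a family $(A_\alpha)_{\alpha<\omega_2}$ of subsets
of a countably infinite set such that, for $\alpha<\beta$, the set
$A_\alpha\setminus A_\beta$ is finite and $A_\beta\setminus A_\alpha$ is
infinite.

The existence of such a chain is consistent. Indeed, Martin's axiom together
with $\cc>\aleph_1$ is consistent relative to {\sf ZFC}, and it implies that
any $\aleph_1$ functions $\N\to\N$ are eventually dominated by a single one
\cite[Chapter 16]{jech}. So one can choose functions $h_\alpha$,
$\alpha<\omega_2$, each eventually strictly larger than every earlier one, and
put $A_\alpha=\{(n,m)\in\N^2:m\le h_\alpha(n)\}$.

\section{A characterization of universally separably injective spaces}

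The next result is \cite[Theorem 5.1]{accgm}.

\begin{teor}\label{char}
An infinite-dimensional Banach space $E$ is universally separably injective if
and only if each separable subspace of $E$ lies in a subspace of $E$ isomorphic
to $\ell_\infty$.
\end{teor}

\begin{proof}
The condition is sufficient, since an operator from a separable space into $E$
then takes its values in an injective subspace.

Conversely, let $E$ be universally separably injective and let $Y\subset E$ be
separable. We may assume that $Y$ is closed and infinite-dimensional. Take an
operator $u:E\to\ell_\infty$ that is isometric on $Y$, and extend the inverse of
$u|_Y$ to $v:\ell_\infty\to E$. Thus $vuy=y$ for $y\in Y$.

By (G) and (R) applied to $v$, the space $E$ contains a copy of $\ell_\infty$,
which is complemented by injectivity. As $\ell_\infty$ is isometric to
$\ell_\infty(\ell_\infty)$, there are operators
$j:\ell_\infty(\ell_\infty)\to E$ and $q=(q_k):E\to\ell_\infty(\ell_\infty)$ with
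$qj=\mathbf 1$. Each $q_k(Y)$ is separable, hence annihilated by a norm one
functional $\varphi_k$ on $\ell_\infty$. Pick $z_k\in\ell_\infty$ with
$\varphi_k(z_k)=1$ and $\|z_k\|\le2$, and define $r:E\to\ell_\infty$ and
$w:\ell_\infty\to E$ by
\[
rx=(\varphi_k(q_kx))_k,\qquad wa=j\big((a_kz_k)_k\big).
\]
Then $rw=\mathbf 1$ and $r$ vanishes on $Y$. So we may identify $E$ with
$F\oplus\ell_\infty$, where $F=\ker r$ contains $Y$. After replacing $v$ by
$(\mathbf 1-wr)v$, it takes values in $F$ and still satisfies $vuy=y$ on $Y$.
The maps
\[
U(f,a)=(f,\,a+uf),\qquad V(f,a)=(f-va,\,a)
\]
are automorphisms of $F\oplus\ell_\infty$, and $VU(y,0)=(0,uy)$ for $y\in Y$.
Hence $Y$ lies in $(VU)^{-1}(0\oplus\ell_\infty)$.
\end{proof}

\begin{remark}
The resulting embedding $a\mapsto(va,a-uva)$ is the one used in \cite{accgm}.
Writing it as a product of two shears, a familiar device often called Klee's
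trick, removes the norm estimates. The proof above also avoids the theory of
$\mathcal L_\infty$-spaces and the second application of (R), through the
quotient $E/Y$, on which the original argument relies.
\end{remark}

\section{$1$-separably injective spaces}

\subsection{A triangular system of inequalities}
This subsection takes place in {\sf ZFC}. Let $Q=[-1,1]^{\cc}$ and let $P$ be
the space of polynomials in the coordinates $x(\gamma)$, $\gamma<\cc$.
Everything here applies verbatim when $P$ is instead the linear span of the
coordinates, a variant needed only in \S\ref{linear}.

\begin{defin}
A \emph{requirement} is a sequence $\rho=(f_n,r_n)_{n\ge1}$ in
$P\times[0,\infty)$. Its \emph{support} $\supp\rho$ is the countable set of
coordinates that occur in the $f_n$. A \emph{solution of $\rho$ at $x\in Q$} is
a number $s\in[-1,1]$ such that
\[
|s-f_n(x)|\le r_n\qquad\text{for all }n.
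\]
The \emph{trivial} requirement has $f_n=0$ and $r_n=1$ for all $n$.
\end{defin}

There are $\cc$ requirements. List them as $(\rho_\gamma)_{\gamma<\cc}$ in such
a way that $\supp\rho_\gamma\subset\gamma$ for all $\gamma$, and $\rho_\gamma$
is trivial for finite $\gamma$. To do so, take the requirements in order type
$\cc$ and give each a vacant place $\gamma\ge\omega$ above its support. This is
possible because countable subsets of $\cc$ are bounded. Fill the remaining
places with the trivial requirement.

Say that $x\in Q$ \emph{obeys} $\gamma$ if $x(\gamma)$ is a solution of
$\rho_\gamma$ at $x$. This is a closed condition on the coordinates in
$\{\gamma\}\cup\supp\rho_\gamma$. Now revise the list, in increasing order of
$\gamma$: keep $\rho_\gamma$ if
\begin{equation}\label{solv}
\text{$\rho_\gamma$ has a solution at every $x\in Q$ that obeys all
$\delta<\gamma$,}
\end{equation}
and otherwise replace it by the trivial requirement. From now on
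$(\rho_\gamma)$ is the revised list, so \eqref{solv} holds for every $\gamma$.
Our compact space is
\[
K=\{x\in Q: x\text{ obeys every }\gamma<\cc\}.
\]
Let $E$ be the closure of $\{f|_K:f\in P\}$ in $C(K)$. When $P$ consists of all
polynomials, $E=C(K)$ by the Stone--Weierstrass theorem.

Following \cite{ak}, call $S\subset\cc$ \emph{saturated} if
$\supp\rho_\gamma\subset S$ for all $\gamma\in S$. Initial segments are
saturated, and so are unions of saturated sets. Closing off in $\omega$ steps
shows that each countable set lies in a countable saturated one. A function
$g\in C(K)$ is a uniform limit of polynomials, so it \emph{depends on} some
countable saturated $S$, in the sense that $g(x)$ is determined by $x|_S$.

\begin{lema}\label{glue}
\mbox{}
\begin{itemize}
\item[(a)] If $S$ is saturated and $x\in Q$ obeys every $\gamma\in S$, then some
point of $K$ agrees with $x$ on $S$.
\item[(b)] Let $S_1,\dots,S_k$ be saturated and let $x_1,\dots,x_k\in K$ satisfy
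$x_i=x_j$ on $S_i\cap S_j$. Then some point of $K$ agrees with $x_i$ on $S_i$
for every $i$.
\end{itemize}
\end{lema}

\begin{proof}
(a) Choose the coordinates in increasing order, so that each $\gamma$ in turn is
obeyed. If $\gamma\in S$, keep $x(\gamma)$. Then $\gamma$ is obeyed, because no
coordinate in $\{\gamma\}\cup\supp\rho_\gamma\subset S$ has changed. If
$\gamma\notin S$, take a solution given by \eqref{solv}.

(b) Any point of $Q$ that agrees with each $x_i$ on $S_i$ obeys every
$\gamma\in\bigcup_iS_i$. Apply (a).
\end{proof}

By (a) with $S=\omega$, the first $\omega$ coordinates of a point of $K$ can be
prescribed freely in $[-1,1]$. In particular $E$ is infinite-dimensional. The
next proof is the one-step extension argument of \cite{nach,lind}.

\begin{prop}\label{si}
The space $E$ is $1$-separably injective.
\end{prop}

\begin{proof}
It suffices to extend a contraction $t:Y\to E$, with $Y$ separable, to a
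contraction on a superspace $Y\oplus\R z$, where $\|z\|=1$. Countably many such
steps and a passage to the closure then give the general case.

Let $(y_n)$ list a countable dense subset of $Y$, each element infinitely often.
Choose $f_n\in P$ with $|f_n-ty_n|\le1/n$ on $K$, and put
$r_n=\|z-y_n\|+1/n$. The requirement $\rho=(f_n,r_n)_n$ has a solution at each
$x\in K$, namely the value at $z$ of a Hahn--Banach extension of
$y\mapsto(ty)(x)$.

Let $\gamma$ be a place of $\rho$ in the original list. By
Lemma~\ref{glue}(a), a point that obeys all $\delta<\gamma$ agrees below
$\gamma$ with a point of $K$, so $\rho$ has a solution at it. Hence $\rho$ was
kept, and the function $h\in E$ given by $h(x)=x(\gamma)$ satisfies
$\|h-ty_n\|\le\|z-y_n\|+2/n$ for all $n$. Therefore $\|h-ty\|\le\|z-y\|$ for all
$y\in Y$, and sending $z$ to $h$ defines a contractive extension.
\end{proof}

The following lemma is the key estimate. The first half of its proof is a
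standard $\Delta$-system argument.

\begin{lema}\label{fibre}
Let $(g_\alpha)_{\alpha<\omega_2}$ be a family in $C(K)$ and let $Z\subset C(K)$
be separable. There are $R\subset\cc$ with $|R|\le\aleph_1$ and
$J\subset\omega_2$ with $|J|=\aleph_2$ such that the restriction map
$\pi:K\to[-1,1]^R$ satisfies
\begin{equation}\label{osc}
\sum_{i=1}^k\osc\big(g_{\alpha_i},\pi^{-1}(p)\big)
\le2\,\Big\|h+\sum_{i=1}^k\theta_ig_{\alpha_i}\Big\|
\end{equation}
for all $p\in\pi(K)$, $h\in Z$, distinct $\alpha_1,\dots,\alpha_k\in J$ and
signs $\theta_i=\pm1$.
\end{lema}

\begin{proof}
Choose countable saturated sets $S_\alpha$ and $R_0$ such that $g_\alpha$ depends
on $S_\alpha$ and every member of $Z$ depends on $R_0$. We claim that there are
a saturated $R\supset R_0$ of size at most $\aleph_1$ and a set $J$ of size
$\aleph_2$ such that the sets $S_\alpha\setminus R$, $\alpha\in J$, are pairwise
disjoint.

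Suppose not, and define $R_\xi$ for $\xi<\omega_1$ as follows, taking unions at
limit stages. Let $J_\xi\subset\omega_2$ be maximal such that the sets
$S_\alpha\setminus R_\xi$, $\alpha\in J_\xi$, are pairwise disjoint, and put
$R_{\xi+1}=R_\xi\cup\bigcup_{\alpha\in J_\xi}S_\alpha$. By induction all $R_\xi$
and $J_\xi$ have size at most $\aleph_1$, so some $\alpha<\omega_2$ lies in no
$J_\xi$. By maximality $S_\alpha$ meets every $R_{\xi+1}\setminus R_\xi$. This
is impossible for a countable set, and the claim follows.

Now let $\theta_ig_{\alpha_i}$ attain its maximum and its minimum on
$\pi^{-1}(p)$ at $x_i$ and $x_i'$ respectively. The saturated sets
$R\cup S_{\alpha_i}$ overlap only in $R$, where all these points equal $p$. By
Lemma~\ref{glue}(b) there are $x,x'\in K$ that agree with $x_i,x_i'$
respectively on $R\cup S_{\alpha_i}$, for every $i$. Since $h(x)=h(x')$, the
values of $h+\sum_i\theta_ig_{\alpha_i}$ at $x$ and at $x'$ differ by exactly
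the left side of \eqref{osc}.
\end{proof}

\subsection{A $1$-separably injective $C(K)$ without copies of $\ell_\infty$}
Here $P$ is the space of all polynomials.

\begin{teor}\label{main}
Assume that there is an $\omega_2$-chain. Then every operator
$T:\ell_\infty\to C(K)$ satisfies $\inf_n\|Te_n\|=0$. Consequently the
$1$-separably injective space $C(K)$ contains no copy of $\ell_\infty$ and is
not universally separably injective.
\end{teor}

\begin{proof}
Suppose that $\inf_n\|Te_n\|>0$. After scaling $T$, there are points $x_n\in K$
with $|Te_n(x_n)|\ge3$. Apply Lemma~\ref{roslem}, with $\e=1$, to the variations
of the measures $A\mapsto T1_A(x_n)$, which are bounded by $\|T\|$. We obtain an
infinite $M\subset\N$ such that, for all $A\subset M$,
\begin{equation}\label{gap}
|T1_A(x_n)|\ge2\quad\text{if }n\in A,\qquad
|T1_A(x_n)|\le1\quad\text{if }n\in M\setminus A.
\end{equation}
Take an $\omega_2$-chain $(A_\alpha)$ in $M$, and apply Lemma~\ref{fibre} to
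$g_\alpha=T1_{A_\alpha}$ and $Z=T(c_0)$. Passing to the subchain indexed by $J$,
we may assume that $J=\omega_2$.

We look for a fibre on which many $g_\alpha$ oscillate. For $\beta<\omega_2$, let
$y_\beta\in K$ be a cluster point of the sequence
$(x_n)_{n\in A_{\beta+1}\setminus A_\beta}$. By \eqref{gap},
\[
|g_\alpha(y_\beta)|\ge2\quad\text{if }\beta<\alpha,\qquad
|g_\alpha(y_\beta)|\le1\quad\text{if }\beta\ge\alpha.
\]
By compactness, some $p\in\pi(K)$ lies in the closure of
$\{\pi y_\beta:\beta\ge\alpha\}$ for every $\alpha<\omega_2$. Since $p$ has a
neighbourhood base of size at most $\aleph_1$, it also lies in the closure of
$\{\pi y_\beta:\beta<\alpha_0\}$ for some $\alpha_0<\omega_2$. So, for
$\alpha\ge\alpha_0$, the point $p$ belongs to both of the compact sets
$\pi(\{|g_\alpha|\le1\})$ and $\pi(\{|g_\alpha|\ge2\})$. Thus
\[
\osc\big(g_\alpha,\pi^{-1}(p)\big)\ge1\qquad(\alpha\ge\alpha_0).
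\]

Fix $k>2\|T\|$ and ordinals $\alpha_0<\alpha_1<\dots<\alpha_k<\omega_2$. Outside a
finite set the $A_{\alpha_i}$ increase with $i$, and there the function
$\sum_{i=1}^k(-1)^i1_{A_{\alpha_i}}$ takes only the values $0$ and $\pm1$.
Adding a suitable $z\in c_0$ therefore brings it into the unit ball of
$\ell_\infty$. Now \eqref{osc} gives the contradiction
\[
k\le2\,\Big\|Tz+\sum_{i=1}^k(-1)^ig_{\alpha_i}\Big\|\le2\|T\|.
\]

This proves the first assertion, which rules out any isomorphic embedding of
$\ell_\infty$. Finally, take disjointly supported norm one functions
$\psi_n\in C[-1,1]$ and define $t:c_0\to C(K)$ by
$(ta)(x)=\sum_na_n\psi_n(x(0))$. The coordinate $x(0)$ takes every value in
$[-1,1]$, so $\|te_n\|=1$ for all $n$. Hence $t$ has no bounded extension to
$\ell_\infty$.
\end{proof}

In view of \S\ref{chains}, we obtain the theorem of \cite{accgm}.

\begin{cor}
It is consistent with {\sf ZFC} that some space $C(K)$ is $1$-separably injective
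and not universally $1$-separably injective.
\end{cor}

\subsection{The role of the continuum hypothesis}\label{linear}
For general Banach spaces the chain can be replaced by an almost disjoint
family, and the exact hypothesis can be identified.

\begin{teor}
The following are equivalent.
\begin{itemize}
\item[(a)] {\sf CH}.
\item[(b)] Every $1$-separably injective space is universally $1$-separably
injective.
\item[(c)] Every $1$-separably injective space is universally separably
injective.
\item[(d)] Every infinite-dimensional $1$-separably injective space contains a
copy of $\ell_\infty$.
\end{itemize}
\end{teor}

\begin{proof}
The implication (a)$\Rightarrow$(b) is Lindenstrauss's \cite{lind}, in the form
noted in \cite{accgm}. We recall the argument. Let $t$ be an operator from a
separable $Y\subset X$ into a $1$-separably injective space, and take a
contraction $u:X\to\ell_\infty$ that is isometric on $Y$. Under {\sf CH},
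$\ell_\infty$ is the union of a continuous chain of length $\omega_1$ of
separable subspaces that starts with $u(Y)$. Extend $t(u|_Y)^{-1}$ along the
chain, keeping the norm, and compose with $u$.

The implication (b)$\Rightarrow$(c) is trivial, and (c)$\Rightarrow$(d) follows
from Theorem~\ref{char}.

To prove (d)$\Rightarrow$(a), assume $\cc\ge\aleph_2$ and let $P$ be the linear
span of the coordinates. The corresponding space $E$ is infinite-dimensional,
and it is $1$-separably injective by Proposition~\ref{si}. This time $K$ is
convex and symmetric, and by passing to uniform limits we get
\begin{equation}\label{odd}
g(x)-g(x')=2\,g\big(\tfrac12(x-x')\big)\qquad(g\in E,\ x,x'\in K).
\end{equation}

Suppose that $T:\ell_\infty\to E$ is an isomorphic embedding. As
$\cc\ge\aleph_2$, there are infinite sets $A_\alpha\subset\N$,
$\alpha<\omega_2$, with finite pairwise intersections. Apply Lemma~\ref{fibre}
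to $g_\alpha=T1_{A_\alpha}$ and $Z=T(c_0)$. A finite sum of distinct
$1_{A_\alpha}$ is bounded by $1$ outside a finite set, so \eqref{osc} yields
\[
\sum_{\alpha\in J}\osc\big(g_\alpha,\pi^{-1}(0)\big)\le2\|T\|.
\]
Since $g_\alpha(0)=0$, the function $g_\alpha$ vanishes on $\pi^{-1}(0)$ for all
but countably many $\alpha\in J$. By \eqref{odd} these $\aleph_2$ functions are
constant on every fibre of $\pi$. They therefore belong to
$\{f\circ\pi:f\in C(\pi(K))\}$, a space of density at most $\aleph_1$. But
their mutual distances are at least $1/\|T^{-1}\|$, a contradiction.
\end{proof}

\end{document}
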